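\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lb}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\hX}{\widehat X}

\newcounter{main}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[main]{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newenvironment{subproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}

\title[Compactness of limbs of entire maps]{Compactness of limbs of finite and infinite degree entire maps}
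\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire maps whose singular values lie in a forward invariant continuum. We show that the families defined by a bounded amount of puzzle data, and by a growth condition on the preimage of this continuum, are precompact up to affine conjugacy. The bounds depend neither on the degree nor on the size of the postsingular set. The maps may have infinitely many critical values, neutral cycles, and infinitely renormalizable dynamics. As a consequence, combinatorial limits of polynomials in such a family are realized by entire maps. The main step is a linear estimate for the extremal width between a periodic cut and a preimage of it, valid whatever the dynamics between them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Thurston theory and infinite marked sets}

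In polynomial dynamics, a prescribed combinatorics is realized in two stages. First, Thurston's characterization theorem \cite{DH} produces the postcritically finite maps. Then one lets the marked set grow and passes to a limit; see \cite{Kiwi}. The second stage rests on the compactness of the connectedness locus in a fixed degree.

For transcendental maps, the first stage began with the exponential family \cite{HSS}. Prochorov treated a class of maps with four postsingular values \cite{ProSmall}, and determined when a realized Thurston map remains realized after finitely many points are added to its marked set \cite{ProExtra}. Van Strien \cite{vS} has recently proved the characterization theorem for all entire Thurston maps, and an extension to meromorphic maps has been announced (see \cite[Section 1]{DD}). It is also known that postsingularly finite entire maps are dynamical limits of polynomials \cite{MPR}.

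These results concern one finite marked set at a time. The second stage requires estimates that survive when both the marked set and the degree tend to infinity, and here a sequence of realized maps can diverge. The exponential family was handled by special methods in \cite{RS}. The first general results are due to Drach and Dudko \cite{DD}. They introduced transcendental analogues $\Lb_\Upsilon$ of polynomial limbs, consisting of maps of finite order without asymptotic values whose line complex has finitely many ends of uniform width. They proved realization and rigidity for the \textit{Yoccoz maps} in these loci, that is, for maps with no neutral cycles and no infinitely renormalizable dynamics. They indicate that their bounds can be applied beyond this case, and conjecture that the whole loci are compact \cite[Conjecture (vii)]{DD}.

In this paper we prove compactness for limbs defined by explicit combinatorial conditions, with no exclusion of neutral or renormalizable dynamics.

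\subsection{Limbs}

We describe the setting here and give the formal definitions in Section~\ref{subsec: gates}. Borrowing the terminology of \cite{DD}, we call a full continuum $K\subset\C$ a \textit{bush} of an entire map $f$ if $K$ contains the singular values of $f$ and $f(K)\subset K$. Its preimage $f^{-1}(K)$ is the \textit{ivy}. The examples to keep in mind are a Hubbard tree and the non-escaping set of a finite union of puzzle pieces.

A \textit{cut} is a pair of external rays of $K$ with a common landing point, and a \textit{gate} is the strip between two disjoint cuts. A gate is \textit{basic} if one of its cuts is periodic and the other is a preimage of it under the return map. The model is the strip that crosses a little quadratic Julia set between its $\beta$-fixed point and the other preimage of that point. A gate is \textit{admissible} if it is basic or is a pullback of a basic gate.

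Given finitely many admissible gates, we measure the distance from $K$ to a point $z$ by the number of preimages of gates that must be crossed to reach $z$. Let $E_r(f)$ be the region within distance $r$ of $K$. The \textit{limb} $\Lb(m,\nu)$ consists of the pairs $(f,K)$ for which the number of gates, and the times and degrees in their definition, are at most $m$, and $f$ is at most $\nu(r)$-to-one on $E_r(f)$ for every $r$. These conditions involve only boundedly many iterates and a count of sheets. No lengths or moduli enter them.

\subsection{Main results}

We call $(f,K)$ \textit{normalized} if $0\in K$ and $K$ has logarithmic capacity $1$. This can always be arranged by an affine conjugacy.

\begin{maintheorem}\label{mainthm A}
Suppose that $\sum_r 1/\nu(r)=\infty$. Then every sequence of normalized maps in $\Lb(m,\nu)$ has a subsequence that converges locally uniformly on $\C$ to a nonlinear entire map. If $\nu(r)=O(r)$, then all normalized maps in $\Lb(m,\nu)$ satisfy $\log|f(z)|\le c(1+|z|)^c$, where $c$ depends only on $m$ and $\nu$.
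\end{maintheorem}

Finitely many ends of uniform width, crossed regularly by preimages of the gates, give $\nu(r)=O(r)$. The theorem also allows $\nu(r)\asymp r\log r$, and it does not require the number of ends or the local degrees to be bounded. Some restriction on $\nu$ is necessary; see Example~\ref{ex: power}.

The second result says that the combinatorics survives in the limit. Critical points do not escape to infinity, and combinatorially separated points do not collide.

\begin{maintheorem}\label{mainthm B}
Suppose that $\sum_r1/\nu(r)=\infty$. Let $(f_n,K_n)\in\Lb(m,\nu)$ be normalized, and assume that $f_n\to f$ locally uniformly and $K_n\to K$ in the Hausdorff metric. Then:
\begin{enumerate}
\item\label{it: psb} $K$ contains the singular values of $f$, and $f(K)\subset K$;
\item\label{it: tight} a sequence $z_n\in f_n^{-1}(K_n)$ is bounded if and only if there is an $r$ with $z_n\in E_r(f_n)$ for all $n$; hence the critical points of $f$ are exactly the limits of critical points of $f_n$ at bounded combinatorial distance from $K_n$;
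\item\label{it: sep} if $x_n,y_n\in K_n$ lie on opposite sides of an $m'$-admissible gate, where $m'$ is arbitrary but independent of $n$, then $\inf_n|x_n-y_n|>0$.
\end{enumerate}
\end{maintheorem}

Applied to postcritically finite polynomials of growing degree, the two theorems carry out the second stage of realization. Any such sequence in a limb has a subsequence converging to a postsingularly bounded entire map with the limiting combinatorics, in the sense of Main Theorem~\ref{mainthm B}. The limit is transcendental as soon as $\liminf_n$ of the number of critical points in $E_r(f_n)$ is unbounded in $r$.

We do not claim the conjecture of \cite{DD} verbatim. Our limbs are defined independently of the loci $\Lb_\Upsilon$, and we do not assert that either class contains the other. In particular, we do not treat ivies whose ends cross no admissible gate, which can happen when critical values are kept apart only by their positions inside Fatou components. As in \cite{DD}, finite asymptotic values are excluded, and we prove no rigidity statement.

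\subsubsection{Strategy of proof}

We compare two extremal widths. The width $w(C)$ of a gate $C$ is large when its two sides nearly touch. The width $W$ of the bush is large when $f$ takes large values near $K$. We prove that
$$
 w(C)\le c\,(W+1)\qquad\text{and}\qquad W\le\varepsilon\sum_i w(C_i)+c_\varepsilon ,
$$
where $\varepsilon>0$ is arbitrary and $C_i$ are the gates defining the limb. Together, these inequalities bound both quantities. This kind of loop comes from the near-degenerate regime of Kahn and Lyubich \cite{Kahn,KL}, and its transcendental form is the feedback loop of \cite{DD}. The second inequality is a length--area estimate, of the kind used in the classical type problem.

The first inequality is the main point. It would follow from the series law if the gate contained two disjoint copies of itself. This fails when the gate crosses a Siegel disk, or any little Julia set of zero core entropy. We use the periodic cut instead. A wide family of arcs leaving its side has nearly the same base as its own pullback, because the return map shifts the base by a width of only $O(W)$. So most arcs first cross a univalent copy of the gate, and must then cross back, which yields a definite gain. The comparison of a wide family with its shift is inspired by an argument of Dudko and Lyubich \cite{DL}.

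\subsection{Organization of the paper}

Section~\ref{sec: background} contains the definitions and the classical facts that we use. The two inequalities are proved in Sections~\ref{subsec: gate width} and~\ref{subsec: bush width}. In Section~\ref{sec: limits}, we deduce the Main Theorems and give examples.

\section{Background}\label{sec: background}

\subsection{Notation and basic concepts}

The set of singular values of a non-constant entire map $f$ is denoted by $S_f$, and $f^p$ is the $p$-th iterate of $f$. We write $|E|$ for the length of a subset of a line or a circle. The letter $c$ denotes positive constants that may change from line to line.

A path \textit{crosses} a pair of disjoint closed sets $k$ times if $k$ is the maximal number of non-overlapping subpaths joining the two sets. Under concatenation of two paths, these numbers add up to an error of at most $1$.

We use the following two facts.
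\begin{enumerate}
\item[(F1)] Let $F$ be a non-constant entire map and $V\subset\C$ a simply connected domain. Every component of $F^{-1}(V)$ is simply connected. Either it maps properly onto $V$, or every value in $V$, with at most one exception, is taken infinitely often in it (\cite{Heins}; see also \cite[Section 2]{BFR}).
\item[(F2)] If $Z\subset\C$ is closed and connected, then every component of $\C-Z$ has connected boundary. This is the unicoherence of the plane.
\end{enumerate}

The \textit{width} $\W(\Gamma)$ of a path family $\Gamma$ is the infimum of the areas of the Borel conformal metrics in which every path of $\Gamma$ has length at least $1$; see \cite[Chapter 4]{Ahlfors}. It is conformally invariant, monotone, and subadditive. The vertical segments of $(0,w)\times(0,1)$ over a measurable set $E$ have width $|E|$. The \textit{series law} states that if every path of $\Gamma$ contains a path from each of the families $\Gamma_k$, and these families lie in disjoint sets, then $\W(\Gamma)^{-1}\ge\sum_k\W(\Gamma_k)^{-1}$.

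\subsection{Bushes and external maps}

A \textit{bush} of a non-constant entire map $f$ is a non-degenerate continuum $K$ with connected complement such that $S_f\subset K$ and $f(K)\subset K$. Then every iterate of $f$ is a covering over $\C-K$.

Let $\zeta=\theta+iG$ be a conformal map from $\C-K$ onto the half-cylinder $\{\operatorname{Im}\zeta>0\}/2\pi\Z$. We extend the Green's function $G$ by $0$ on $K$, and put $D_y:=\{G<y\}$ and $D:=D_1$. Points of the boundary circle are called \textit{angles}, and the vertical lines are the \textit{rays} of $K$. If $K$ is normalized, then the classical distortion theorems show that $|G(z)-\log(1+|z|)|$ is bounded by an absolute constant, that $\operatorname{diam}K\ge1$, and that $D$ contains the open $1$-neighborhood of $K$.

Suppose that $Z$ is an unbounded connected set disjoint from $K$, and $z\in Z$. By Gr\"otzsch's theorem \cite[Chapter 4]{Ahlfors}, the family $\Gamma$ of paths from $K$ to $Z$ satisfies
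\begin{equation}\label{eq: grotzsch}
 \W(\Gamma)\ge\frac{2\pi}{G(z)+\log4}\qquad\text{and}\qquad \log\frac1{G(z)}\le c\,(\W(\Gamma)+1),
\end{equation}
with an absolute constant $c$. Note that if $f(z)\notin K$, then $z$ lies on an unbounded curve along which $G\circ f\ge G(f(z))$, namely a lift of the outer part of a ray.

An angle is \textit{regular} if the ivy $f^{-1}(K)$ does not accumulate at it in the coordinate $\zeta$. Near a regular angle, $\zeta\circ f\circ\zeta^{-1}$ extends holomorphically by reflection. Its boundary values define the \textit{external map} $g$, which is real-analytic with $g'>0$ on the open set of regular angles. An arc $J$ of angles is \textit{$m$-large} if for some $j\le m$ the set $g^j(J)$ has full measure in the circle. Here $g^j$ is applied wherever it is defined.

Let $W_p$ be the width of the family of paths that start on $K$ and leave $f^{-p}(D)$, and set
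$$
 t:=\sup\{y\le1: D_y\subset f^{-1}(D)\}.
$$

\begin{lemma}\label{lemm: bernstein}
We have $g'\le1/t$, and every $m$-large arc has length at least $2\pi t^m$. Moreover, $\log(1/t)\le c\,(W_1+1)$ with an absolute constant $c$.
\end{lemma}

\begin{proof}
The function $G\circ f$ is subharmonic, vanishes on $K$, and is at most $1$ on $D_t$. Hence $G\circ f\le G/t$ on $D_t$. Taking normal derivatives at a regular angle gives $g'\le 1/t$, and the second assertion follows. If $t<1$, there is a point $z$ with $G(z)=t$ and $G(f(z))\ge1$. It lies on an unbounded curve outside $f^{-1}(D)$, so \eqref{eq: grotzsch} gives the last assertion.
\end{proof}

\subsection{Gates and limbs}\label{subsec: gates}

A \textit{cut} is the union of two distinct rays landing at the same point of $K$, together with that point. A \textit{gate} is the open strip $C$ bounded by two disjoint cuts. The two components $H_0$ and $H_1$ of $\C-C$ are its \textit{sides}, and \textit{crossing $C$} means crossing the pair $(H_0,H_1)$. For $j=0,1$, let $a_j$ be the landing point of the cut $\partial H_j$, let $X_j:=K\cap H_j$, and let $I_j$ be the open arc of angles of the rays in the interior of $H_j$. Each $X_j$ is a continuum. For a second gate $C'$, we use the same letters with primes.

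Fix $m\in\N$ and $1\le p\le m$. We say that $f^p$ \textit{carries} $H_j$ to $H'_k$ if $I_j$ contains two disjoint $m$-large open arcs, one at each of its ends, on which $g^p$ is defined and which $g^p$ maps homeomorphically, end to end, onto arcs at the two ends of $I'_k$. We call them the \textit{end arcs}. We say that $f^p$ is \textit{tame over} $C'$ if it is at most $m$-to-one on every component of $f^{-p}(C')$, and at most $m$ of these components meet $K$.

\begin{definition}\label{def: gate}
A gate $C$ is \textit{$m$-basic} if for some $p\le m$:
\begin{enumerate}
\item $f^p(a_0)=f^p(a_1)=a_0$, and $f^p$ is tame over $C$;
\item $f^p$ carries both $H_0$ and $H_1$ to $H_0$;
\item on each end arc of $I_0$, the map $g^p$ moves points away from the end.
\end{enumerate}
A gate $C$ is \textit{$m$-admissible} if it is $m$-basic, or if there are an $m$-basic gate $C'$ and $p\le m$ such that $f^p$ is tame over $C'$ and carries $H_0$ to $H_0'$ and $H_1$ to $H_1'$.
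\end{definition}

For a gate $C$ and $z\in\C$, let $d_C(z)$ be the least number of times that $f\circ\gamma$ crosses $C$, over all paths $\gamma$ from $K$ to $z$. The sets $\{d_C\le r\}$ are open. Given gates $C_1,\dots,C_l$, we denote by $E_r=E_r(f)$ the component of $\{\max_i d_{C_i}\le r\}$ that contains $K$.

\begin{definition}\label{def: limb}
Let $\nu\colon\N\to\N$ be non-decreasing. The \textit{limb} $\Lb(m,\nu)$ consists of the non-constant entire maps $f$, equipped with a bush $K$ and $m$-admissible gates $C_1,\dots,C_l$, where $1\le l\le m$, such that $f$ is at most $\nu(r)$-to-one on $E_r$ for all $r\in\N$.
\end{definition}

We omit the gates from the notation. Increasing $m$ preserves admissibility, and adding a gate to the list can only shrink $E_r$.

\section{A priori bounds}\label{sec: bounds}

Throughout this section, $f$ is an entire map with a bush $K$, the integer $m$ is fixed, and
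$$
 W:=\max\{W_1,\dots,W_m\}<\infty .
$$

\subsection{Legs and rectangles}

We have no direct control of the distance between the two cuts of a gate $C$. We therefore replace the sides by thinner sets. Let $\Delta\le\pi$ be the distance between the midpoints of $I_0$ and $I_1$. The \textit{legs} $L_0$ and $L_1$ are the curves in the half-cylinder obtained from the rays at these midpoints by moving them apart symmetrically, so that their angular distance at height $y$ is $\max\{\Delta,\min\{y,1\}\}$. Put
$$
 \hX_j:=X_j\cup L_j,\qquad V:=\C-(\hX_0\cup\hX_1).
$$
The sets $\hX_0$ and $\hX_1$ are disjoint, closed, connected, and unbounded. The domains $V$ and $V\cap D$ are simply connected, and $V\cap K=C\cap K$.

We identify $V\cap D$ conformally with a rectangle $(0,w)\times(0,1)$, so that $\hX_0$ corresponds to the bottom side and $\hX_1$ to the top side. The number $w=w(C)<\infty$ is the \textit{width} of the gate. We denote the flat metric of the rectangle by $\rho_C$ and extend it by zero. Its area is $w(C)$, and every path in $D$ from $\hX_0$ to $\hX_1$ has $\rho_C$-length at least $1$. The \textit{verticals} are the arcs $\gamma_s(\tau)=(s,\tau)$, where $0<\tau<1$.

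The first lemma transfers the hypotheses of Section~\ref{subsec: gates} from sides to legs.

\begin{lemma}\label{lemm: legs}
\begin{enumerate}
\item\label{it: count} If $\gamma$ is a path from $z$ to $z'$ and $f\circ\gamma$ crosses $(\hX_0,\hX_1)$ at most $k$ times, then $d_C(z')\le d_C(z)+k+7$.
\item\label{it: valence} If $F=f^p$ is tame over $C$, then $F$ is at most $m$-to-one on each component of $F^{-1}(V)$, and at most $m^2$-to-one on the union of the components that meet $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0$ and $N_1$ be neighborhoods of $\hX_0$ and $\hX_1$. For small $y_0$, we have $H_j\cap D_{3y_0}\subset N_j$, and the leg $L_j$ runs inside $H_j$ up to height $3y_0$. On each circle $\{G=y\}$ with $y\ge2y_0$, contract the arc lying in $H_j$ to a short arc around $L_j$. Interpolate linearly with the identity for $y_0\le y\le2y_0$. This gives an isotopy from the identity to a homeomorphism $h$ of $\C$ with $h(H_j)\subset N_j$. The isotopy is stationary near $K$ and moves each point along an arc of an equipotential of angular length less than $2\pi$. It lifts under every iterate of $f$ to an isotopy that is stationary near $K$.

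For \eqref{it: count}, take $N_0$ and $N_1$ closed and so small that $f\circ\gamma$ crosses them at most $k$ times. Then $h^{-1}\circ f\circ\gamma$ crosses $C$ at most $k$ times. Its lift is joined to $z$ and to $z'$ by lifts of equipotential arcs, each of which crosses $C$ at most twice. Prepending an optimal path from $K$ to $z$ and allowing for three concatenations gives the bound.

For \eqref{it: valence}, take finitely many points with the same image, and join them in $F^{-1}(V)$ by paths, either to each other or to $K$. Choose $N_0$ and $N_1$ disjoint from the images of these paths. The lift of $h^{-1}$ under $F$ fixes $K$ and moves the paths into $F^{-1}(C)$. It moves the given points to distinct points with a common image. Their number is thus at most $m$ in the first case and at most $m^2$ in the second.
\end{proof}

Almost every vertical lands at both ends, at points different from $a_0$ and $a_1$. In the coordinate $\zeta$, it then starts either on $L_0$ or at an angle in $I_0$. Each half of $I_0$, cut at its midpoint, is a free boundary arc of $V\cap D$. So the conformal map extends to homeomorphisms $\theta\mapsto s(\theta)$ of the two halves onto disjoint intervals of the bottom side. The same holds at the top.

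\begin{lemma}\label{lemm: flux}
There is an absolute constant $c$ with the following properties.
\begin{enumerate}
\item\label{it: away} If $0<\delta\le\min\{1,|I_0|/2\}$, then the verticals that do not start at an angle of $I_0$ within distance $\delta$ of its ends have width at most $c\,(1+\log(1/\delta))$.
\item\label{it: shift} If $0<u<v\le|I_0|/2$, then the verticals that start at an angle of $I_0$ at distance between $u$ and $v$ from an end have width at most $c\,(1+\log(v/u))$.
\end{enumerate}
The same statements hold for $I_1$ and the upper ends of the verticals.
\end{lemma}

\begin{proof}
We work in the flat closed half-cylinder. Let $R(\zeta)$ be the distance from $\zeta$ to the union of $L_1$ and the set of angles outside $I_0$. A vertical cannot return to $X_0$. So if it starts at $b$, it must reach distance $R(b)$ from $b$ before it meets $K$ or $L_1$.

Let $B$ be an arc of $I_0$, or the part of $L_0$ below height $1$. Since $R$ is $1$-Lipschitz, $B$ is covered by at most $c\,(1+\int_B|d\zeta|/R)$ balls with centers $b\in B$ and radii $R(b)/4$. A vertical starting in such a ball leaves the concentric ball of twice the radius, so these verticals have width at most $2\pi/\log 2$. Therefore, the verticals starting on $B$ have width at most $c\,(1+\int_B|d\zeta|/R)$.

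Each leg deviates from its ray by an angle of at most $y/2$ at height $y$. Hence $R$ is comparable on $I_0$ to the distance to the ends of $I_0$. The legs are at angular distance at least $\max\{|I_0|/2,y\}$ at height $y\le1$, so $R\ge(|I_0|+y)/c$ on $L_0$. Integration gives both statements.
\end{proof}

\begin{lemma}\label{lemm: crossing}
Let $F$ be an iterate of $f$. Let $U$ be a finite union of components of $F^{-1}(V)$, each with closure meeting $K$, which includes all components that meet $K$. Suppose that a path joins two points of $K\cup\overline U$, one of which is mapped by $F$ to $\hX_0$ and the other to $\hX_1$. Then it has an open subarc in $U$ whose image joins $\hX_0$ to $\hX_1$.
\end{lemma}

\begin{proof}
The set $Z:=K\cup\overline U$ is closed and connected. The set $Z-U$ splits into two disjoint closed sets, lying over $\hX_0$ and over $\hX_1$. The path meets both, so it has an open subarc that joins them and avoids $Z-U$. This subarc lies either in $U$ or in a component of $\C-Z$. In the latter case, the boundary of that component would be a connected subset of $Z-U$ by (F2), and could not meet both sets.
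\end{proof}

\subsection{Width of a gate}\label{subsec: gate width}

The following proposition is the core of the paper. It makes no assumption on the growth of the ivy.

\begin{proposition}\label{prop: gate}
Every $m$-admissible gate $C$ satisfies $w(C)\le c\,(W+1)$, where $c$ depends only on $m$.
\end{proposition}

\begin{proof}
Let $F=f^p$ and $C'$ be as in Definition~\ref{def: gate}, with $C'=C$ if $C$ is basic. Write $w=w(C)$. In this proof, a set of verticals is \textit{negligible} if its width is at most $c\,(W+1)$ with $c=c(m)$. By Lemma~\ref{lemm: bernstein}, $\log(1/t)\le c\,(W+1)$.

All end arcs have length at least $2\pi t^m$. Shrink the four end arcs of $C$ to length $\delta:=t^{2m}$. Their images under $g^p$ then have length at most $t^m$, so they avoid the midpoints of $I_0'$ and $I_1'$. Call a vertical \textit{good} if it lands at both ends, starts and ends at angles in the shrunken end arcs, and stays in $F^{-1}(D)$. By Lemma~\ref{lemm: flux}\eqref{it: away} and the definition of $W$, the verticals that are not good form a negligible set.

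\smallskip
\textit{Reduction to basic gates.} Suppose that $C$ is not basic. The endpoints of a good vertical lie in $K$ and are mapped to $X_0'$ and $X_1'$. Let $U$ be the union of the components of $F^{-1}(V')$ that meet $K$. By Lemma~\ref{lemm: legs}\eqref{it: valence} and (F1), there are finitely many of them. By Lemma~\ref{lemm: crossing}, every good vertical has length at least $1$ in the metric $F^*\rho_{C'}$ restricted to $U$. This metric has area at most $m^2w(C')$. Thus $w\le m^2w(C')+c\,(W+1)$, and it remains to treat basic gates.

\smallskip
\textit{Basic gates.} Let $J^+$ and $J^-$ be the shrunken end arcs of $I_0$. The points of the half-cylinder just above $J^\pm$ lie in a single component of $F^{-1}(V)$. Let $U$ be the union of these components and of all components that meet $K$. By Lemma~\ref{lemm: legs}\eqref{it: valence} and (F1), each component of $U$ is simply connected and maps properly onto $V$, and the total degree is at most $d:=m^2+2m$. In particular, $F|U$ has at most $d$ critical values. They lie in $K\cap V$, and hence in the rectangle $V\cap D$.

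Let $\Sigma\subset[0,w]$ consist of the horizontal coordinates of these critical values and the endpoints of the two intervals $s(g^p(J^\pm))$. It has at most $d+4$ elements. If a good vertical starts at the angle $\theta$, then its image under $F$ starts at the point $s(g^p(\theta))$ of the bottom side.

\begin{claim1}
The good verticals for which $s(g^p(\theta))$ is within distance $1$ of $\Sigma$ form a negligible set.
\end{claim1}

\begin{subproof}
Fix $\sigma\in\Sigma$ and one of the arcs $J^\pm$. Parametrize the half of $I_0$ containing this arc by the distance $u$ from its end. By Definition~\ref{def: gate} and Lemma~\ref{lemm: bernstein}, the map $g^p$ becomes an increasing function $h$ with
$$
 u\le h(u)\le u/t^m .
$$
The angles with $|s(h(u))-\sigma|\le1$ form an interval, with endpoints $u_1\le u_2$. It is contained in $[u_1,h(u_1)]\cup[h(u_1),h(u_2)]$. The verticals starting in the second of these intervals have width at most $2$, by the choice of $u_1$ and $u_2$. Those starting in the first have width at most $c\,(1+m\log(1/t))$ by Lemma~\ref{lemm: flux}\eqref{it: shift}; if $u_1=0$, this interval is a point. Summing over $\sigma$ and the two arcs proves the claim.
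\end{subproof}

Cut the rectangle along the vertical lines over $\Sigma$, and let $Q_1,Q_2,\dots$ be those open subrectangles whose base lies in $s(g^p(J^+))$ or $s(g^p(J^-))$. The base of $Q_k$ is the image of a unique subarc $J_k$ of $J^+$ or $J^-$. Let $\widetilde Q_k\subset U$ be the component of $F^{-1}(Q_k)$ adjacent to $J_k$. Since $Q_k$ contains no critical value of $F|U$, the map $F\colon\widetilde Q_k\to Q_k$ is conformal. Let $\rho_1$ and $\rho_2$ be the restrictions of $F^*\rho_C$ to $\bigcup_k\widetilde Q_k$ and to $U$, respectively. Their areas are at most $w$ and $dw$.

\begin{claim2}
For every vertical $\gamma_s$ outside a negligible set, there is $\tau(s)\in(0,1)$ such that the part of $\gamma_s$ below height $\tau(s)$ has $\rho_1$-length at least $1$, and the part above it has $\rho_2$-length at least $1$.
\end{claim2}

\begin{subproof}
Let $\gamma_s$ be a good vertical not covered by Claim~1. It starts in some $\widetilde Q_k$. Let $\tau(s)\le1$ be the largest number such that $\gamma_s(\tau)\in\widetilde Q_k$ for all $0<\tau<\tau(s)$. The image of this initial arc starts at distance more than $1$ from the vertical sides of $Q_k$.

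Suppose that this image accumulates on a vertical side. Then it crosses the strip of width $1$ along that side. The lifts of all these strips to the domains $\widetilde Q_k$ have total $\rho_1$-area at most $2(d+4)$. So such verticals are negligible, and we discard them.

The image cannot accumulate on the open base of $Q_k$ as $\tau\to\tau(s)$. Otherwise $\gamma_s$ would accumulate at an angle in $J_k$, and $\gamma_s(\tau(s))$ would belong to $X_0$. But this point lies in $V$ if $\tau(s)<1$, and in $X_1$ if $\tau(s)=1$.

On the other hand, $F$ carries $H_1$ to $H_0$, so $F(\gamma_s(1))\in X_0$. If $\tau(s)$ were equal to $1$, the image would therefore tend to the bottom side, which we have excluded. Hence $\tau(s)<1$ and the image tends to the top side. This gives the first length bound, and shows that $\gamma_s(\tau(s))$ is a point of $\overline U$ lying over $\hX_1$. The rest of $\gamma_s$ stays in $F^{-1}(D)$ and ends at a point of $K$ lying over $\hX_0$. Lemma~\ref{lemm: crossing} gives the second bound.
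\end{subproof}

Let $E\subset(0,w)$ parametrize the verticals provided by Claim~2. Write $\rho_1$ and $\rho_2$ in the coordinates of the rectangle. The Cauchy--Schwarz inequality along each vertical gives
$$
 \int_E\frac{ds}{\tau(s)}\le w,\qquad \int_E\frac{ds}{1-\tau(s)}\le dw .
$$
A second application of the same inequality yields
$$
 |E|=\int_E\tau(s)\,ds+\int_E(1-\tau(s))\,ds\ \ge\ \frac{|E|^2}{w}+\frac{|E|^2}{dw}.
$$
Thus $|E|\le dw/(d+1)$, and $w\le(d+1)(w-|E|)$. Since the complement of $E$ is negligible, the proposition follows.
\end{proof}

\subsection{Width of a bush}\label{subsec: bush width}

We now use the growth condition.

\begin{proposition}\label{prop: bush}
Suppose that $\liminf_{r\to\infty}\nu(r)/r^2=0$. For every $\varepsilon>0$ there is $c=c(m,\nu,\varepsilon)$ such that every map in $\Lb(m,\nu)$ satisfies $W\le\varepsilon\sum_iw(C_i)+c$.
\end{proposition}

\begin{proof}
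Write $w:=\sum_iw(C_i)$. For $r\ge12$, put $\Omega_r:=E_r\cap f^{-1}(D)$. Consider a path that starts on $K$, and stop it when it first leaves $\Omega_r$. Either its image joins $K$ to $\partial D$, or it ends at a point where some $d_{C_i}$ exceeds $r$. In the second case, by Lemma~\ref{lemm: legs}\eqref{it: count}, its image crosses the pair $(\hX_0,\hX_1)$ of the gate $C_i$ at least $r-6\ge r/2$ times inside $D$. In both cases, the path has length at least $1$ in the metric
$$
 \eta_r:=f^*\max\Bigl\{|d\zeta|,\ \frac2r\max_i\rho_{C_i}\Bigr\}\quad\text{restricted to }\Omega_r ,
$$
where $|d\zeta|$ is extended by zero on $K$. The area of $\eta_r$ is at most $\nu(r)(2\pi+4w/r^2)$.

Choose $r_1,\dots,r_m\ge12$ successively so that $4\nu(r_1)\cdots\nu(r_j)/r_j^2\le\varepsilon/m$ for each $j$. Let $\gamma$ be a path that starts on $K$ and leaves $f^{-p}(D)$, where $p\le m$. There is a first $j\le p$ such that $f^{j-1}\circ\gamma$ leaves $\Omega_{r_j}$. Then $\gamma$ lies in the set $\bigcap_{i<j}f^{-(i-1)}(\Omega_{r_i})$, on which $f^{j-1}$ is at most $\nu(r_1)\cdots\nu(r_{j-1})$-to-one. Pulling $\eta_{r_j}$ back to this set and summing over $j$, we obtain
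\[
 W_p\le\sum_{j=1}^m\nu(r_1)\cdots\nu(r_j)\Bigl(2\pi+\frac{4w}{r_j^2}\Bigr)\le\varepsilon w+c. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm: a priori}
Suppose that $\liminf_{r\to\infty}\nu(r)/r^2=0$. There is $c=c(m,\nu)$ such that every map in $\Lb(m,\nu)$ satisfies $W\le c$, and $w(C)\le c$ for each of its $m$-admissible gates $C$. If the map is normalized, then also $\operatorname{dist}(X_0,X_1)\ge1/c$ for each such gate.
\end{theorem}

\begin{proof}
For small $\varepsilon=\varepsilon(m)$, Propositions~\ref{prop: gate} and~\ref{prop: bush} give $W\le W/2+c$. Since $W$ is finite, it is bounded, and so is $w(C)$ by Proposition~\ref{prop: gate}.

Let $x\in X_0$ and $y\in X_1$ with $|x-y|<1$. Every circle about $x$ with radius between $|x-y|$ and $1$ lies in $D$ and meets both $\hX_0$ and $\hX_1$. Therefore, $2\pi w(C)\ge\log(1/|x-y|)$.
\end{proof}

\section{Limits of maps in a limb}\label{sec: limits}

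From now on, $\sum_r1/\nu(r)=\infty$. This implies the hypothesis of Theorem~\ref{thm: a priori}. Since $\nu$ is monotone, it also implies that $\sum_k2^k/\nu(2^{k+1})=\infty$. Constants depend only on $m$ and $\nu$.

\subsection{Compactness}

For a map in $\Lb(m,\nu)$ and $k\ge5$, let $N_k$ be the component of $E_{2^k}\cap f^{-1}(D_{2^k})$ that contains $K$.

\begin{lemma}\label{lemm: rings}
For $5\le j<n$, the family of paths that start in $N_j$ and leave $N_n$ has width at most
$$
 \kappa(j,n):=c\,\Bigl(\sum_{k=j}^{n-1}\frac{2^k}{\nu(2^{k+1})}\Bigr)^{-1}.
$$
In particular, $\kappa(5,n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the maximum of $\rho_{C_i}$ and the restriction of $2|d\zeta|$ to $\{G\ge1/2\}$. Above height $1/2$, the legs are at distance at least $1/2$. So every path joining the sets $\hX_0$ and $\hX_1$ of $C_i$ has $\sigma_i$-length at least $1$, whether or not it stays in $D$. By Theorem~\ref{thm: a priori}, the $\sigma_i$-area of $D_y$ is at most $cy$ for $y\ge1$.

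On $\overline{N_k}$ we have $G\circ f\le2^k$ and, by Lemma~\ref{lemm: legs}\eqref{it: count}, $\max_id_{C_i}\le2^k+7$. Hence $\overline{N_k}\subset N_{k+1}$. Consider a path through $N_{k+1}-\overline{N_k}$ from $\partial N_k$ to $\partial N_{k+1}$. Either $G\circ f$ increases along it by at least $2^k$, or, by the same lemma, its image crosses the pair $(\hX_0,\hX_1)$ of some gate at least $2^k-13\ge2^{k-1}$ times. It thus has length at least $1$ in the metric
$$
 2^{1-k}f^*\max\{|d\zeta|,\sigma_1,\dots,\sigma_l\}.
$$
The area of $N_{k+1}$ in this metric is at most $c\,\nu(2^{k+1})/2^k$. The series law completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainthm A}]
Let $n>5$ and put $T_n:=2\pi/\kappa(5,n)-\log4$, so that $T_n\to\infty$. A point $z$ with $G(f(z))\ge2^n$ lies on an unbounded curve outside $N_n$. By Lemma~\ref{lemm: rings} and \eqref{eq: grotzsch}, it satisfies $G(z)\ge T_n$. In other words,
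\begin{equation}\label{eq: growth}
 G\circ f<2^n\quad\text{on }D_{T_n}.
\end{equation}
For normalized maps, $G(z)=\log(1+|z|)+O(1)$ uniformly. So they are uniformly bounded on every compact set, and Montel's theorem gives convergent subsequences. If $\nu(r)=O(r)$, then $T_n\ge n/c-c$, and \eqref{eq: growth} gives the stated growth bound.

It remains to show that a limit is nonlinear. An end arc is $m$-large and misses one of $I_0$ and $I_1$, so the image of $g$ has full measure. If the ray at an angle $g(\theta)$ lands, then its landing point belongs to $f(K)$. Such landing points are dense in $\partial K$. Hence $\partial K\subset f(K)$ and $\operatorname{diam}f(K)\ge1$, so no limit is constant.

Finally, every map in the limb has an $m$-basic gate. For this gate, $f^p(a_0)=f^p(a_1)$ with $p\le m$, and $|a_0-a_1|\ge1/c$ by Theorem~\ref{thm: a priori}. Therefore no limit is injective.
\end{proof}

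\subsection{Realization of combinatorial limits}

\begin{proof}[Proof of Main Theorem \ref{mainthm B}]
By Main Theorem~\ref{mainthm A}, the map $f$ is non-constant.

\eqref{it: psb} The inclusion $f(K)\subset K$ is clear. Let $B$ be a disk whose closure is disjoint from $K$, and let $f(z)\in B$. For large $n$, the map $f_n$ has a univalent inverse branch on $B$ that sends $f_n(z)$ to $z$. The derivatives of these branches at $f_n(z)$ are bounded, since otherwise Koebe's theorem would make $f$ bounded. So a subsequence converges to an inverse branch of $f$ on $B$ whose image contains $z$. Thus $f$ is a covering over $B$, and $S_f\subset K$.

\eqref{it: tight} First consider any map in the limb, and suppose that $d_{C_i}(z)>2^k+1$, where $k>5$. The point $f(z)$ lies outside one of the sides $H$ of $C_i$. The component of the preimage of $\C-H$ containing $z$ is unbounded, and $d_{C_i}$ varies on it by at most $1$. Hence this component is disjoint from $N_k$, and $G(z)\ge T_k$ as before. It follows that $D_{T_k}\subset E_{2^k+1}$. So a bounded sequence $(z_n)$ lies in $E_r(f_n)$ for a fixed $r$.

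Conversely, let $z_n\in E_r(f_n)\cap f_n^{-1}(K_n)$, and fix $j\ge5$ with $2^j\ge r$. Join $z_n$ to $K_n$ by a path in $E_r(f_n)$. Push this path down along lifts of rays until its image lies in $D$. This does not change the functions $d_{C_i}$, so the new path lies in $N_j$.

Since $f$ is non-constant, there is a point $b$ such that $G_n(f_n(b))\ge2^{j+1}$ for all large $n$, where $G_n$ is the Green's function of $K_n$. This point lies on an unbounded curve outside $N_{j+1}$. Every circle about $0$ with radius between $|b|$ and $|z_n|$ meets both this curve and $N_j$. By Lemma~\ref{lemm: rings},
$$
 \log(|z_n|/|b|)\le2\pi\kappa(j,j+1),
$$
so $(z_n)$ is bounded. The statement on critical points now follows from Hurwitz's theorem, as all critical points of $f_n$ lie in $f_n^{-1}(K_n)$.

\eqref{it: sep} The maps $f_n$ also belong to $\Lb(\max\{m,m'\},\nu)$, so the statement follows from Theorem~\ref{thm: a priori}.
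\end{proof}

\subsection{Examples}

The simplest bushes are intervals. In this case, the external map records the dynamics on the two sides of the interval, and the angles over its non-critical interior points are regular.

\begin{example}\label{ex: real}
Fix $N\in\N$. Let $f$ be a real polynomial with only real critical points, which we count with multiplicity. Suppose that $K=[-1,1]$ contains all critical values and at most $N$ critical points, and that $f(K)=K$. Let $a_0<a_1$ be interior points of $K$ with $f^p(a_0)=f^p(a_1)=a_0$ for some $p\le N$, such that the orbit of $a_0$ avoids $(a_0,a_1)$. Assume the following:
\begin{itemize}
\item $f^p$ is increasing and below the diagonal on an interval $(b_0,a_0)\subset K$, and decreasing on an interval $(a_1,b_1)\subset K$; it has no critical points on them, and $f^N$ maps the closure of each of them onto $K$;
\item among any $N$ consecutive critical points, one has value at most $a_0$ and another has value at least $a_1$.
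\end{itemize}
Let $C$ be the gate between the cuts at $a_0$ and $a_1$. The first assumption provides the end arcs. The second bounds the degrees over $C$ and its iterated preimages, and forces a crossing of $C$ after every $N$ critical points. So $(f,K)\in\Lb(m,\nu)$ with $\nu(r)=mr$, where $m$ depends only on $N$.

The degree of $f$ is arbitrary. The interval $[a_0,a_1]$ may be periodic, with a parabolic or infinitely renormalizable return map. The critical values may be arbitrarily close to $a_0$ and $a_1$, or equal to them, so that only this periodic interval keeps them apart.
\end{example}

\begin{example}\label{ex: power}
The maps $f_n(z)=2z^{2n}-1$ have the bush $[-1,1]$, on which they are all conjugate to the full tent map. If $\alpha_n<0$ is the interior fixed point, then the gate between $\alpha_n$ and $-\alpha_n$ is $m$-basic, with $p=2$ and $m$ independent of $n$. Nevertheless, the sequence $(f_n)$ is not normal near $\pm1$. Only the growth condition fails, since $f_n$ has local degree $2n$ at $0$.
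\end{example}

\begin{thebibliography}{Pro24b}

\bibitem[Ahl73]{Ahlfors}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, New York, 1973.

\bibitem[BFR15]{BFR}
W.~Bergweiler, N.~Fagella, and L.~Rempe-Gillen, Hyperbolic entire functions with bounded Fatou components, \emph{Comment. Math. Helv.} 90 (2015), 799--829.

\bibitem[DD26]{DD}
K.~Drach and D.~Dudko, Near-degenerate regime in transcendental dynamics, preprint arXiv:2612.32622, 2026.

\bibitem[DH93]{DH}
A.~Douady and J.~H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

\bibitem[DL22]{DL}
D.~Dudko and M.~Lyubich, Uniform a priori bounds for neutral renormalization, preprint arXiv:2210.09280, 2022.

\bibitem[Hei57]{Heins}
M.~Heins, Asymptotic spots of entire and meromorphic functions, \emph{Ann. of Math.} 66 (1957), 430--439.

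\bibitem[HSS09]{HSS}
J.~Hubbard, D.~Schleicher, and M.~Shishikura, Exponential Thurston maps and limits of quadratic differentials, \emph{J. Amer. Math. Soc.} 22 (2009), 77--117.

\bibitem[Kah06]{Kahn}
J.~Kahn, A priori bounds for some infinitely renormalizable quadratics: I. Bounded primitive combinatorics, preprint arXiv:math/0609045, 2006.

\bibitem[Kiw05]{Kiwi}
J.~Kiwi, Combinatorial continuity in complex polynomial dynamics, \emph{Proc. London Math. Soc.} 91 (2005), 215--248.

\bibitem[KL09]{KL}
J.~Kahn and M.~Lyubich, The quasi-additivity law in conformal geometry, \emph{Ann. of Math.} 169 (2009), 561--593.

\bibitem[MPR24]{MPR}
M.~Mukundan, N.~Prochorov, and B.~Reinke, Dynamical approximations of postsingularly finite entire maps, preprint arXiv:2305.17793, 2024.

\bibitem[Pro24a]{ProSmall}
N.~Prochorov, Finite and infinite degree Thurston maps with a small postsingular set, preprint arXiv:2410.01146, 2024.

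\bibitem[Pro24b]{ProExtra}
N.~Prochorov, Finite and infinite degree Thurston maps with extra marked points, preprint arXiv:2410.06206, 2024.

\bibitem[RS09]{RS}
L.~Rempe and D.~Schleicher, Bifurcations in the space of exponential maps, \emph{Invent. Math.} 175 (2009), 103--135.

\bibitem[vS26]{vS}
S.~van Strien, The Thurston algorithm for general entire maps on the complex plane: existence and uniqueness, preprint arXiv:2611.27925, 2026.

\end{thebibliography}

\end{document}
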